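\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\mathbb{C}[\![\hbar]\!]}
\newcommand{\Kh}{\mathbb{C}(\!(\hbar)\!)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Non-Levi closed conjugacy classes of $SP_q(2n)$:\\ a short proof}
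\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mudrov's theorem, which quantizes the semi-simple conjugacy classes of
$SP(2n)$ with non-Levi centralizers by generators and relations and represents them faithfully on
highest weight modules over $U_q\bigl(\mathfrak{sp}(2n)\bigr)$.
\end{abstract}

\section{Introduction}
We reprove the main theorem of \cite{M3} on the conjugacy classes of diagonalizable matrices in
$G=SP(2n)$ that have both $1$ and $-1$ as eigenvalues. It describes the quantized coordinate ring of
such a class in two ways. One is the quotient of the quantized algebra $\C_\hbar[G]$ by a matrix
polynomial and by $q$-trace relations. The other is the image of $\C_\hbar[G]$ in the endomorphisms of a
module $M_\la$, which is obtained from a parabolic Verma module by imposing one more relation
$f_\dt v=0$ on the highest vector. This is Theorem \ref{QCC} below, with the hypotheses, the relations
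and the module of \cite{M3}.

Three things have to be shown: $M_\la$ is not zero, the relations hold on it, and they generate its
annihilator. In \cite{M3}, the first comes from a series of $q$-commutator identities, and the second
from a calculus of diagrams on $\C^{2n}\tp M_\la$. The third uses a Poincar\'e--Birkhoff--Witt basis of
$M_\la$ and the quantum Kostant--Richardson theorem of \cite{M1}. Later treatments obtain more general
results with further tools. Ashton and Mudrov \cite{AM2} allow any initial point on the maximal torus
and include orthogonal groups; they use the inverse Shapovalov form and an extended diagram calculus.
Mudrov \cite{M5} quantizes vector bundles as well, by means of contravariant forms and the extremal
projector. We do not address these generalizations.

Our method is as follows. Let $\Q$ be the matrix of generators of $\C_\hbar[G]$ realized in the quantum
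group. The element $f_\dt$ is proportional to the upper right entry of this matrix for a symplectic
subalgebra. Since $\Q$ is invariant, the vector $f_\dt v$ is killed by all positive Chevalley generators
but possibly one, and the remaining generator returns the difference of the two neighbouring entries
applied to $v$. These cancel at our weight $\la$, so $M_\la\neq 0$. Next, the relation $f_\dt v=0$
removes one step from the standard filtration of $\C^{2n}\tp M_\la$. This gives the matrix polynomial,
and it only requires the coefficient of one monomial in $f_\dt$. Finally, classical invariant theory
shows that the algebra defined by the relations has finite multiplicities, which forces it to act
faithfully. Thus we need no diagrams, no basis of $M_\la$, no contravariant forms, no semi-simplicity
of $\Q$, and no structure theory of $\C_\hbar[G]$.

Several ingredients are borrowed. The module $M_\la$, the reduction to a symplectic subalgebra, the
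filtration, and the tangent space argument of Section \ref{secCCC} are from \cite{M3}. The eigenvalues
of $\Q$ and the concluding argument with invariant ideals go back to the Levi case, \cite{M2}.
Expressions for R-matrix entries through $q$-commutators appear in \cite{AM1,AM2}, and Lemma
\ref{corner} is a special case of them. The device of moving generators from one tensor factor to the
other is Lemma 5.1 of \cite{M4}, which is put to a similar use in \cite{M5}. All of these are proved below
in the form we need. Our contribution is the derivation of the singular vector from the invariance of
$\Q$ (Proposition \ref{singular}), the direct finiteness argument (Lemma \ref{finite}), and the
observation that these pieces suffice.

\section{Classical conjugacy classes}
\label{secCCC}
Let $G$ preserve a skew-diagonal symplectic form on $V=\C^{2n}$, and let $\g$ be its Lie algebra. We
write $j'=2n+1-j$. If $A$ is the matrix of coordinate functions on $\End(V)$ and $A^*$ is its adjoint
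with respect to the form, then $\C[G]$ is given by the relations $AA^*=A^*A=1$.

Fix $\ell\geqslant 0$ and positive integers $n_1,\ldots,n_\ell$, $n_{\ell+1}=m$, $n_{\ell+2}=p$ with sum
$n$. Put
$$
N_0=0,\qquad N_i=n_1+\ldots+n_i,\qquad k=N_{\ell+1}=n-p.
$$
Let $\mu^0_{\ell+1}=-1$, $\mu^0_{\ell+2}=1$, and choose $\mu^0_1,\ldots,\mu^0_\ell\in\C^\times$ so that
the polynomial
$$
P_0(x)=(x+1)(x-1)\prod_{i=1}^\ell\bigl(x-\mu^0_i\bigr)\bigl(x-(\mu^0_i)^{-1}\bigr)
$$
has simple roots. Let $o$ be the diagonal matrix with entries $o_j=o_{j'}^{-1}=\mu^0_i$ for
$N_{i-1}<j\leqslant N_i$, and let $O$ be its conjugacy class. The centralizer of $o$ is
$GL(n_1)\times\ldots\times GL(n_\ell)\times SP(2m)\times SP(2p)$; its Lie algebra is denoted by
$\mathfrak{k}$.

\begin{propn}
\label{classical}
The ideal of $O$ in $\C[G]$ is generated by the entries of $P_0(A)$ and by $\Tr(A^r)-\Tr(o^r)$,
$r=1,\ldots,2n$.
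\end{propn}
\begin{proof}
Let $X\subset G$ be the subscheme these functions define. A point of $X$ is diagonalizable and has the
same characteristic polynomial as $o$. It has a symplectic eigenbasis and is therefore conjugate to $o$
in $G$. So $X=O$ as a set. Write tangent vectors to $G$ at $o$ as $\xi o$ with
$\xi\in\g=\mathfrak{k}\oplus(1-\mathrm{Ad}_o)\g$. The second summand gives $T_oO$. For
$\xi\in\mathfrak{k}$, the derivative of $P_0(A)$ along $\xi o$ is $P_0'(o)\xi o$, and $P_0'(o)$ is
invertible. Hence $T_oX=T_oO$. By homogeneity, $X$ is smooth and, in particular, reduced.
\end{proof}

\section{Quantum group $U_\hbar\bigl(\mathfrak{sp}(2n)\bigr)$ and the matrix $\Q$}
This section collects standard facts, see \cite{ChP,D}. Let $\ve_1,\ldots,\ve_n$ be the usual
orthonormal basis of $\h^*$, and put $\ve_{j'}=-\ve_j$. The simple roots are $\al_i=\ve_i-\ve_{i+1}$,
$i=1,\ldots,n$, so that $\al_n=2\ve_n$. The half-sum of the positive roots is
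$\rho=\sum_{i=1}^n(n+1-i)\ve_i$. Set $q=e^\hbar$ and $q_i=q^{(\al_i,\al_i)/2}$. For an integral weight
$\nu$, let $h_\nu\in\h$ be its dual, and put $t_\nu=q^{h_\nu}$, $t_i=t_{\al_i}$.

The Chevalley generators $e_i,f_i$ of $U_\hbar(\g)$ have weights $\pm\al_i$. They satisfy the quantum
Serre relations and
$$
[e_i,f_j]=\dt_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}},\qquad
\Delta(e_i)=e_i\tp 1+t_i\tp e_i,\qquad \Delta(f_i)=f_i\tp t_i^{-1}+1\tp f_i.
$$
Let $U^+$ and $U^-$ be the $\Ch$-subalgebras generated by the $e_i$ and by the $f_i$. Together with the
$t_\nu$ they generate a subalgebra $U_q(\g)$.

For $n<j<2n$ we let $\al_j,e_j,f_j,t_j,q_j$ mean the same as with the index $2n-j$. The natural
representation $\pi$ on $V$ (with scalars extended) then has a basis $w_1,\ldots,w_{2n}$ of weights
$\ve_1,\ldots,\ve_{2n}$ such that
$$
\al_j=\ve_j-\ve_{j+1},\qquad f_jw_j=w_{j+1},\qquad e_jw_{j+1}=w_j,\qquad 1\leqslant j<2n,
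$$
and all other matrix entries of the Chevalley generators are zero.

The universal R-matrix has the form
\begin{equation}
\label{R}
\Ru=q^{\sum_{i=1}^n h_{\ve_i}\tp h_{\ve_i}}\Bigl(1+\sum_{\bt>0}\Theta_\bt\Bigr),\qquad
\Theta_\bt\in\hbar\, U^-_{-\bt}\tp U^+_\bt,\qquad \Theta_{\al_i}=(q_i-q_i^{-1})f_i\tp e_i,
\end{equation}
where $\bt$ runs over non-empty sums of simple roots. By Drinfeld's formula,
$\Ru_{21}\Ru=\Delta(z)(z^{-1}\tp z^{-1})$, where $z$ is central and acts by $q^{(\la,\la+2\rho)}$ on a
module of highest weight $\la\in\h^*$. The matrix
$$
\Q=(\pi\tp\id)(\Ru_{21}\Ru)\in\End(V)\tp U_q(\g)
$$
commutes with $(\pi\tp\id)\Delta(x)$ for all $x$. By (\ref{R}), it is an upper triangular matrix times a
lower triangular one, both with diagonal $(t_{\ve_j})$. Hence $\Q_{1'1'}=t_{-2\ve_1}$.

We shall use highest weights $\la\in\hbar^{-1}\h^*\oplus\h^*$. For them, the scalars $q^{(\la,\nu)}$ are
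units of $\Ch$, but $[e_i,f_i]$ may act with a pole in $\hbar$. We therefore take $U_q(\g)$-modules over
$\Kh$, and return to their $\Ch$-forms after Theorem \ref{QCC}. If a vector $v$ of weight $\la$ is killed
by all $e_i$, then $\Q(w_j\tp v)=q^{(\la,\ve_j)}\Ru_{21}(w_j\tp v)$. So (\ref{R}) gives
\begin{gather}
\label{limit}
\Q(w_j\tp v)\in q^{2(\la,\ve_j)}w_j\tp v+\hbar\, V\tp U^-v,\\
\label{superdiag}
\Q_{j,j+1}v=(1-q_j^{-2})\,q^{(\la,\ve_j+\ve_{j+1})}f_jv.
\end{gather}

\section{Generalized Verma module $M_\la$}
Choose $\Lambda_i\in\C$ with $e^{2\Lambda_i}=\mu^0_i$, $i=1,\ldots,\ell+1$, and put
\begin{equation}
\label{weight}
\la=\frac{1}{\hbar}\sum_{i=1}^{\ell+1}\Lambda_i\mathcal{E}_i-p\,\mathcal{E}_{\ell+1},\qquad
\mathcal{E}_i=\sum_{N_{i-1}<j\leqslant N_i}\ve_j.
\end{equation}
As the class varies, these weights fill the set $\mathfrak{C}^*_{\mathfrak{k},reg}$ of \cite{M3}. Note
that $q^{2(\la,\ve_k)}=-q^{-2p}$ and $(\la,\ve_j)=0$ for $k<j\leqslant n$. The parabolic Verma module
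$\hat M_\la$ is generated by a vector $v$ of weight $\la$, subject to $e_iv=0$ for all $i$ and $f_iv=0$
for $i\in\{1,\ldots,n\}\setminus\{N_1,\ldots,N_{\ell+1}\}$.

Let $\gm=\ve_k-\ve_n$ and $\dt=2\ve_k$. With the notation $[x,y]_a=xy-ayx$, put
\begin{gather*}
f_\gm=[f_k,[f_{k+1},\ldots[f_{n-2},f_{n-1}]_q\ldots]_q]_q,\qquad
f_\dt=[f_\gm,[\tilde f_\gm,f_n]_{q^{-2}}]_{q^2},
\end{gather*}
where $\tilde f_\gm$ is $f_\gm$ with $q^{-1}$ in place of $q$. For $p=1$ this means
$f_\gm=\tilde f_\gm=f_k$. The brackets in $f_\gm$ and $\tilde f_\gm$ may equally be nested from the left,
because $[x,[y,u]_a]_a=[[x,y]_a,u]_a$ whenever $xu=ux$.

\begin{definition}[\cite{M3}]
$M_\la$ is the quotient of $\hat M_\la$ by the submodule generated by $f_\dt v$.
\end{definition}

We write $\sim$ for equality up to a non-zero factor from $\Kh$.

\begin{lemma}
\label{corner}
If $k=1$, then $f_\dt\sim\Q_{11'}$.
\end{lemma}
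\begin{proof}
Let $Y_j=\Q_{j1'}$. The last column of the identity $[\Q,(\pi\tp\id)\Delta(f_i)]=0$ gives
\begin{equation}
\label{column}
[Y_{j+1},f_j]=t_j^{-1}Y_j,\qquad [Y_{j+1},f_i]=0\quad\mbox{if }\al_i\neq\al_j.
\end{equation}
For $y$ of weight $-\bt$ one has $[xt_\nu,y]\sim[x,y]_{q^{(\nu,\bt)}}t_\nu$. Going up the column from
$Y_{1'}=t_{-2\ve_1}$, we therefore find
$$
Y_{2'}\sim f_1t_{-\ve_1-\ve_2},\quad Y_{3'}\sim[f_1,f_2]_{q_2^{-1}}t_{-\ve_1-\ve_3},\quad\ldots,\quad
Y_n\sim[\tilde f_\gm,f_n]_{q^{-2}}t_{-\gm}.
$$
As $(\gm,\gm)=2$, the same rule yields $[Y_n,f_\gm]\sim f_\dt t_{-\gm}$.

Now put $c_{n-1}=f_{n-1}$ and $c_j=[f_j,c_{j+1}]_q$, so that $c_1=f_\gm$. We claim that
$[Y_n,c_j]\sim t_{\ve_n-\ve_j}Y_j$. For $j=n-1$ this is (\ref{column}). For smaller $j$, the element
$Y_n$ commutes with $f_j$, and descending induction gives
$$
[Y_n,c_j]\sim[f_j,t_{\ve_n-\ve_{j+1}}Y_{j+1}]_q=q\,t_{\ve_n-\ve_{j+1}}[f_j,Y_{j+1}]
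\sim t_{\ve_n-\ve_j}Y_j.
$$
Thus $f_\dt t_{-\gm}\sim t_{-\gm}Y_1$, and $f_\dt\sim Y_1$.
\end{proof}

\begin{propn}
\label{singular}
The vector $f_\dt v\in\hat M_\la$ is killed by all $e_i$. Consequently, $M_\la\neq0$.
\end{propn}
\begin{proof}
The generators $e_i$ with $i<k$ commute with $f_\dt$. The others belong, along with $f_\dt$, to the
quantum subgroup of type $\mathfrak{sp}(2p+2)$ with simple roots $\al_k,\ldots,\al_n$. So we may assume
$k=1$, $n=p+1$. Put $y_{ij}=\Q_{ij}v$, that is, $\Q(w_j\tp v)=\sum_iw_i\tp y_{ij}$. By Lemma
\ref{corner}, $f_\dt v\sim y_{11'}$.

Apply $\Q$ to $e_i(w_{1'}\tp v)=\dt_{i1}w_{2'}\tp v$, $i\leqslant n$, and take the $w_1$-component:
$$
e_iy_{11'}=0\quad\mbox{for }1<i\leqslant n,\qquad q\,e_1y_{11'}=y_{12'}-y_{21'}.
$$
It remains to compare $y_{12'}$ with $y_{21'}$. For $2\leqslant j\leqslant 2n-2$ we have $f_jv=0$ and
$t_jv=v$, hence
$$
y_{1,j+1}=f_jy_{1j},\qquad y_{j1'}=-t_jf_jy_{j+1,1'}=-q_j^{-1}f_jy_{j+1,1'}.
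$$
The first formula results from applying $\Q$ to $w_{j+1}\tp v=f_j(w_j\tp v)$. The second is
(\ref{column}) applied to $v$, since $y_{j1'}$ has weight $\la-\ve_1-\ve_j$. The word
$\phi=f_2f_3\cdots f_{2n-2}$ is a palindrome with $2p-1$ letters, and $f_n$ occurs in it once. Therefore
$y_{12'}=\phi\,y_{12}$ and $y_{21'}=-q^{-2p}\phi\,y_{2'1'}$. Now (\ref{superdiag}) gives
$$
y_{12'}-y_{21'}=(1-q^{-2})\bigl(q^{(\la,\ve_1)}+q^{-2p-(\la,\ve_1)}\bigr)\phi f_1v,
$$
which is zero because $q^{2(\la,\ve_1)}=-q^{-2p}$.

It follows, for any $k$, that the submodule generated by $f_\dt v$ is spanned by $U^-f_\dt v$. It does
not contain $v$, so $M_\la\neq0$.
\end{proof}

\section{Module $\C^{2n}\tp M_\la$}
Let $v$ be a highest vector of some weight $\la\in\hbar^{-1}\h^*\oplus\h^*$ in a $U_q(\g)$-module.
Define $\Ch$-modules $0=V_0\subset V_1\subset\ldots\subset V_{2n}$ and scalars $x_j$ by
$$
V_j=\sum_{i\leqslant j}U^-(w_i\tp v),\qquad x_j=q^{2(\la+\rho,\ve_j)-2n}.
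$$
The formula for $\Delta(f_i)$ can be read as a rule for moving $f_i$ to the first tensor factor:
\begin{equation}
\label{move}
w\tp f_iu=-f_iw\tp t_i^{-1}u+f_i(w\tp u).
\end{equation}

\begin{lemma}
\label{filtration}
One has $V_{2n}=V\tp U^-v$ and $(\Q-x_j)V_j\subset V_{j-1}$ for all $j$.
\end{lemma}
\begin{proof}
The first claim follows from (\ref{move}) by induction on the degree in $U^-$. By (\ref{limit}), the
vector $\Q(w_j\tp v)$ lies in $V_{2n}$. It has weight $\la+\ve_j$, so it equals $c\,w_j\tp v$ modulo
$V_{j-1}$. Computed from (\ref{R}) and (\ref{move}), the scalar $c$ is a Laurent polynomial in the
$q^{(\la,\ve_i)}$ that does not depend on the module. It is thus determined by Verma modules with
$\la\in\h^*$. For those, $V_j/V_{j-1}$ is the Verma module of highest weight $\la+\ve_j$, and Drinfeld's
formula gives $c=x_j$. Since $\Q$ commutes with $U^-$, the second claim follows by induction on $j$.
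\end{proof}

We return to the weight (\ref{weight}) and the module $M_\la$. Put
$$
\mu_i=\mu_i^0q^{-2N_{i-1}}\quad(i\leqslant\ell),\qquad \mu_{\ell+1}=-q^{-2(N_\ell+p)},\qquad
\mu_{\ell+2}=q^{-2(N_\ell+m)},
$$
$$
P(x)=(x-\mu_{\ell+1})(x-\mu_{\ell+2})\prod_{i=1}^\ell(x-\mu_i)\bigl(x-\mu_i^{-1}q^{-4n+2(n_i-1)}\bigr).
$$
Modulo $\hbar$, this polynomial is $P_0$.

\begin{propn}
\label{polynomial}
$P(\Q)=0$ on $V\tp M_\la$.
\end{propn}
\begin{proof}
By Lemma \ref{filtration}, the product of $\Q-x_j$ over all $j$ with $V_j\neq V_{j-1}$ kills $V_{2n}$,
which spans $V\tp M_\la$. If $f_jv=0$, then $V_{j+1}=V_j$ by (\ref{move}). This leaves the indices
\begin{align*}
j&=N_{i-1}+1, & x_j&=\mu_i, & i&=1,\ldots,\ell+2,\\
j&=N_i', & x_j&=\mu_i^{-1}q^{-4n+2(n_i-1)}, & i&=1,\ldots,\ell+1.
\end{align*}
So it suffices to exclude $j=N'_{\ell+1}=k'$, that is, to show that $w_{k'}\tp v\in V_{k'-1}$.

Let $f_{i_1}\cdots f_{i_r}$ be a word of weight $-\dt$. Apply (\ref{move}) $r$ times to
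$w_k\tp f_{i_1}\cdots f_{i_r}v$. Each time, the last term of (\ref{move}) lies in $V_{k'-1}$, because the
weight of $w\tp u$ is higher than $\la+\ve_{k'}$. Hence, up to a unit of $\Ch$,
$$
w_k\tp f_{i_1}\cdots f_{i_r}v\equiv f_{i_r}\cdots f_{i_1}w_k\tp v\mod V_{k'-1}.
$$
The right-hand side is $w_{k'}\tp v$ for the word $\psi=f_k\cdots f_{n-1}f_nf_{n-1}\cdots f_k$, and zero
for any other word. Open all brackets in
$$
f_\dt=f_\gm\tilde f_\gm f_n-q^{-2}f_\gm f_n\tilde f_\gm-q^2\tilde f_\gm f_nf_\gm+f_n\tilde f_\gm f_\gm.
$$
The word $\psi$ occurs only in the two middle terms, with total coefficient
$$
-q^{-2}(-q)^{1-p}-q^2(-q)^{p-1}=(-1)^p(q^{p+1}+q^{-p-1}).
$$
This is a unit, so $w_k\tp f_\dt v=0$ implies $w_{k'}\tp v\in V_{k'-1}$.
\end{proof}

The $q$-traces $\Tr_q(\Q^r)=\sum_jq^{2(\rho,\ve_j)}(\Q^r)_{jj}$ are central, so they act on $\hat M_\la$
and $M_\la$ by scalars $\vt_r$. These are the numbers denoted
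$\vt^r_{\boldsymbol{n},q}(\boldsymbol{\mu})$ in \cite{M3}. Their closed form, \cite{M2},
$$
\vt_r=\sum_{j=1}^{2n}x_j^r\prod_{\al>0}
\frac{q^{(\la+\rho+\ve_j,\al)}-q^{-(\la+\rho+\ve_j,\al)}}{q^{(\la+\rho,\al)}-q^{-(\la+\rho,\al)}},
$$
with the product over positive roots, will not be needed. Since $\Q$ preserves $V_{2n}$, formula
(\ref{limit}) shows that $\Q^r(w_j\tp v)\equiv o_j^r\,w_j\tp v$ modulo $\hbar V_{2n}$. Hence
\begin{equation}
\label{trace_limit}
\vt_r\in\Tr(o^r)+\hbar\,\Ch.
\end{equation}

\section{Quantum conjugacy classes of non-Levi type}
We recall the definition of $\C_\hbar[G]$, see \cite{M1,M2}, in the normalization of \cite{M3}. Let $S$
be $(\pi\tp\pi)(\Ru)$ followed by the flip, and let $\kappa$ be the invariant projector from $V\tp V$
onto its trivial submodule. Then $\C_\hbar[G]$ is the $\Ch$-algebra generated by the entries of a
$2n\times2n$ matrix $A$, with the relations
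\begin{equation}
\label{RE}
S_{12}A_2S_{12}A_2=A_2S_{12}A_2S_{12},\qquad
A_2S_{12}A_2\kappa=-q^{-2n-1}\kappa=\kappa A_2S_{12}A_2.
\end{equation}
No $\hbar$-adic completion is taken. Modulo $\hbar$, the first relation says that the entries commute,
and the other two say that $AA^*=A^*A=1$. In the next order, the first relation gives the
Semenov-Tian-Shansky bracket on $G$.

The algebra $\C_\hbar[G]$ is a $U_\hbar(\g)$-module algebra, with an action that deforms conjugation and
comes from a degree preserving action on the free algebra on the $A_{ij}$. The entries of any polynomial
in $A$ span a submodule, and the elements $\Tr_q(A^r)$ are invariant. The assignment $A\mapsto\Q$ defines
a homomorphism $\C_\hbar[G]\to U_q(\g)$, equivariant for the adjoint action. These are formal
consequences of the R-matrix axioms, and we use nothing else about $\C_\hbar[G]$.

Let $B$ be the quotient of $\C_\hbar[G]$ by the invariant ideal of relations
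\begin{equation}
\label{relations}
P(A)=0,\qquad \Tr_q(A^r)=\vt_r,\quad r=1,\ldots,2n.
\end{equation}
Let $B_d\subset B$ be the span of monomials of degree at most $d$. There is an algebra isomorphism
$U_\hbar(\g)\simeq U(\g)[\![\hbar]\!]$ that is the identity modulo $\hbar$, \cite{D}. Through it, each
homogeneous component of the free algebra becomes $W[\![\hbar]\!]$ for a finite dimensional $\g$-module
$W$, as such modules are rigid. So $B$ and its invariant subquotients are semi-simple $\g$-modules, and
their isotypic components are $\Ch$-submodules.

We need two classical theorems. The algebra $\C[\End(V)]^G$ is generated by traces of words in $A$ and
$A^*$, \cite{P}. If $G$ acts rationally on a finitely generated commutative algebra, then each isotypic
component is a finite module over the invariants (Hilbert's theorem, see \cite{PV}).

\begin{lemma}
\label{finite}
Every isotypic component of $B$ is finitely generated over $\Ch$, and the trivial component is
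$\Ch\cdot1$.
\end{lemma}
\begin{proof}
The top degree parts of (\ref{RE}) and (\ref{relations}) hold in
$\mathrm{gr}B=\bigoplus_dB_d/B_{d-1}$. Therefore $\bar B=\mathrm{gr}B/\hbar\,\mathrm{gr}B$ is a graded
equivariant quotient of $\C[\End(V)]$, in which
$$
AA^*=A^*A=0,\qquad A^{2\ell+2}=0,\qquad \Tr(A^r)=0,\quad r=1,\ldots,2n.
$$
As $2\ell+2\leqslant 2n$, the trace of every non-empty word in $A$ and $A^*$ vanishes in $\bar B$. So
$\bar B$ has no invariants of positive degree. By Hilbert's theorem, each simple $\g$-module occurs in
only finitely many degrees of $\bar B$. If it is absent in degree $d$, then it is absent from the finite
$\Ch$-module $B_d/B_{d-1}$, by Nakayama's lemma. Thus every isotypic component of $B$ lies in some $B_d$,
and the trivial one lies in $B_0$.
\end{proof}

\begin{thm}[Mudrov, \cite{M3}]
\label{QCC}
Let $\la$ be as in (\ref{weight}). The quotient $B$ of $\C_\hbar[G]$ by the relations (\ref{relations})
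is an equivariant quantization of the class $O$: it is a $U_\hbar(\g)$-module algebra, free over $\Ch$,
with $B/\hbar B=\C[O]$. It coincides with the image of $\C_\hbar[G]$ in $\End(M_\la)$.
\end{thm}
\begin{proof}
Proposition \ref{classical} and (\ref{trace_limit}) give $B/\hbar B=\C[O]$. By Proposition
\ref{polynomial} and the definition of $\vt_r$, the action on $M_\la$ factors through $B$. Let
$I\subset B$ be its kernel. The annihilator of $M_\la$ in $U_q(\g)$ is a two-sided ideal graded by
weights, so $I$ is stable under $e_i$, $f_i$ and $\h$. It is then stable under $U_\hbar(\g)$, since
$I\cap B_d$ is $\hbar$-adically closed in the finite module $B_d$.

The image of $I$ in $\C[O]$ is a $G$-invariant ideal, so it is either $\C[O]$ or zero. In the first
case, $1$ lifts to an invariant element of $I$. By Lemma \ref{finite}, this element is an invertible
scalar, which contradicts Proposition \ref{singular}. Hence $I\subset\hbar B$. As $\hbar$ is invertible
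on $M_\la$, we get $I=\hbar I$. Lemma \ref{finite} and Nakayama's lemma now show that every isotypic
component of $I$ is zero.

Thus $B$ embeds in $\End(M_\la)$ and has no torsion. Its isotypic components are finitely generated and
therefore free, and so is their direct sum $B$.
\end{proof}

In particular, the relations $\Tr_q(A^r)=\vt_r$ hold in $B$ for all $r\geqslant1$.

In \cite{M3}, the operators are taken on the $\Ch$-form $U^-v/U^-f_\dt v$ of $M_\la$, where
$v\in\hat M_\la$. The theorem holds for this form as well. Indeed, $U^-v$ and $U^-f_\dt v$ are stable
under the entries of $\Q$, by Lemma \ref{filtration} and Proposition \ref{singular}. The proof of
Proposition \ref{polynomial} divides only by units of $\Ch$, so it applies to their quotient unchanged,
and $B$ acts on the form. This action is faithful, because extension of scalars to $\Kh$ turns the form
into $M_\la$.

\end{document}
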